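# Sharp Schauder estimates for degenerate Lévy Ornstein–Uhlenbeck operators from a crude total variation bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Marino's theorem on well-posedness and global Schauder estimates, elliptic and parabolic, for degenerate Lévy Ornstein–Uhlenbeck operators. The proof uses no transition density, no derivative of the semigroup and no interpolation theory. Moving finitely many jumps and applying Chebyshev's inequality gives a total variation bound with the right scaling but a poor exponent. The exponent does not matter, because we can take finite differences of any order. The same proof covers every regularity exponent $\beta\ge0$.

## 1. Introduction

### 1.1 The theorem

Let $A$ be an $N\times N$ matrix and $B$ an $N\times d$ matrix of rank $d$. Let $b\in\mathbb R^d$, let $Q\ge0$ be a symmetric $d\times d$ matrix, and let $\nu$ be a Lévy measure on $\mathbb R^d\setminus\{0\}$. For an $N\times d$ matrix $G$ put
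$$
\mathcal L_G\phi=\tfrac12\operatorname{Tr}(GQG^*\nabla^2\phi)+Gb\cdot\nabla\phi+\int\big[\phi(\cdot+Gz)-\phi-\mathbf 1_{|z|<1}\,Gz\cdot\nabla\phi\big]\nu(dz).
$$
We study $L=\mathcal L_B+Ax\cdot\nabla$ under the two hypotheses of [M].

**[K]** $\operatorname{rank}[B,AB,\dots,A^{N-1}B]=N$.

**[ND]** There are $\alpha\in(0,2)$, $r_0>0$ and a finite measure $\mu$ on $\mathbb S^{d-1}$, with $\int|p\cdot\theta|^\alpha\mu(d\theta)>0$ for all $p\ne0$, such that for every Borel set $O$
$$
\nu(O)\ge\int_0^{r_0}\!\!\int\mathbf 1_O(s\theta)\,\mu(d\theta)\,\frac{ds}{s^{1+\alpha}}.
$$

**Geometry.** Let $X_0=\{0\}$ and $X_j=\sum_{i<j}\operatorname{Im}(A^iB)$, and let $n$ be the least index with $X_n=\mathbb R^N$. For $1\le j\le n$, let $E_j$ be the orthogonal projection onto $H_j=X_j\cap X_{j-1}^\perp$. Put
$$
a_j=1+\alpha(j-1),\qquad \rho(h)=\sum_{j=1}^n|E_jh|^{1/a_j}.
$$

**Spaces.** We write $\|\cdot\|$ for the supremum norm, $C_b$ for the bounded uniformly continuous functions, and $\Delta_hf=f(\cdot+h)-f$.

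Let $s=l+\sigma$ with $l\in\mathbb N_0$ and $0<\sigma\le1$. The Hölder–Zygmund norm of a $C^l$ function on a Euclidean space $H$ is
$$
\|f\|_{C^s(H)}=\sum_{i=0}^l\|\nabla^if\|+\sup_{h\ne0}\frac{\|\Delta_h^q\nabla^lf\|}{|h|^\sigma},
\qquad q=\begin{cases}1,&\sigma<1,\\2,&\sigma=1.\end{cases}
$$
For $\gamma>0$, the anisotropic space $\mathcal C^\gamma\subset C_b$, called $C^\gamma_{b,d}$ in [M], is defined by the norm
$$
\|f\|_\gamma=\sum_{j=1}^n\ \sup_{x\in\mathbb R^N}\|f(x+\cdot)\|_{C^{\gamma/a_j}(H_j)}.
$$
We set $\mathcal C^0=C_b$ and $\|f\|_0=\|f\|$. The space $L^\infty(0,T;\mathcal C^\gamma)$ consists of the Borel functions on $[0,T]\times\mathbb R^N$ with $f(t)\in\mathcal C^\gamma$ and $\sup_t\|f(t)\|_\gamma<\infty$.

**Weak solutions.** Write $\langle f,\phi\rangle=\int f\phi\,dx$. The formal adjoint of $L$ is $L^*\phi=\mathcal L_{-B}\phi-\operatorname{div}(\phi\,Ax)$.

A weak solution of $\lambda u-Lu=g$ is a function $u\in C_b$ with $\langle u,\lambda\phi-L^*\phi\rangle=\langle g,\phi\rangle$ for all $\phi\in C_c^\infty(\mathbb R^N)$.

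A weak solution of $\partial_tu=Lu+f$, $u(0)=u_0$, is a function $u\in L^\infty(0,T;C_b)$ with
$$
\langle u_0,\phi(0)\rangle+\int_0^T\big(\langle u,\partial_t\phi+L^*\phi\rangle+\langle f,\phi\rangle\big)\,dt=0
\quad\text{for all }\phi\in C_c^\infty([0,T)\times\mathbb R^N).\tag{1}
$$
As usual, solutions that agree for almost every $t$ are identified.

**Theorem.** *Assume* [K] *and* [ND]. *Let $P_t$ be the Ornstein–Uhlenbeck semigroup of §2.1, and let $\lambda,T>0$ and $\beta\ge0$.*

**(a)** *For $g\in C_b$, the unique weak solution of $\lambda u-Lu=g$ is*
$$
u=\int_0^\infty e^{-\lambda t}P_tg\,dt.\tag{2}
$$
*If $g\in\mathcal C^\beta$, then $u\in\mathcal C^{\alpha+\beta}$ and*
$$
\|u\|_{\alpha+\beta}\le C(1+\lambda^{-1})\|g\|_\beta.
$$

**(b)** *For $u_0\in C_b$ and $f\in L^\infty(0,T;C_b)$, the unique weak solution of $\partial_tu=Lu+f$, $u(0)=u_0$, is*
$$
u(t)=P_tu_0+\int_0^tP_{t-s}f(s)\,ds.\tag{3}
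$$
*If $u_0\in\mathcal C^{\alpha+\beta}$ and $f\in L^\infty(0,T;\mathcal C^\beta)$, then $u\in L^\infty(0,T;\mathcal C^{\alpha+\beta})$ and*
$$
\sup_{t\le T}\|u(t)\|_{\alpha+\beta}\le C\|u_0\|_{\alpha+\beta}+C(1+T)\sup_{t\le T}\|f(t)\|_\beta.
$$

**(c)** *For $\gamma\ge\beta$, $t>0$ and $g\in\mathcal C^\beta$,*
$$
\|P_tg\|_\gamma\le C(t\wedge1)^{-(\gamma-\beta)/\alpha}\|g\|_\beta.
$$

*The constants depend only on $A,B,\alpha,r_0,\mu,\beta$ and, in* (c), *on $\gamma$.*

For $0<\beta<1$, parts (a) and (b) are the main result of Marino [M, Section 5]. For $\gamma<1+\alpha$, part (c) is his main semigroup estimate. The extensions to variable coefficients in [M, Section 6] are not part of this theorem and are not discussed here.

### 1.2 Previous work

The semigroup approach to these estimates is due to Da Prato and Lunardi [DL]. Lunardi [L] treated the degenerate Gaussian case; see also Priola [P]. Degenerate stable-type noise was treated by Hao, Wu and Zhang [HWZ] for kinetic equations, and by Marino [M0] for chains with symmetric noise.

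The only proof I know under [K] and [ND] alone is that of [M], which also appears in [M1]. It has five steps:

1. Construct a smooth density for a truncated stable factor of the noise, with pointwise decay of its derivatives. This uses the estimates of Schilling, Sztonyk and Wang [SSW].
2. Deduce sharp bounds on the derivatives of $P_tf$ up to order three, for bounded $f$.
3. Improve these bounds for Hölder $f$ by a Taylor cancellation argument.
4. Prove that $P_t$ acts between the spaces $\mathcal C^\gamma$, using Lunardi's anisotropic interpolation theorem and an analysis of three regimes.
5. Split the time integral.

Well-posedness is proved separately for the two equations.

Related results do not contain the theorem.

- Kühn [Ku] derives Schauder estimates for Lévy generators from a gradient bound on the density.
- Lunardi and Röckner [LR] treat generalized Mehler semigroups. They assume a derivative bound with a single exponent along a subspace invariant under the drift.
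- Marino, Menozzi and Priola [MMP] show that known estimates persist under diffusive perturbations.
- Li and Zhao [LZ] treat non-degenerate stable operators with Hölder drift by a conic Littlewood–Paley decomposition.

### 1.3 What is new

The contribution is the proof. It rests on the identity
$$
\Delta_h^{m+k}P_tf=\big(\Delta_h^mP_t\big)\big(\Delta_{e^{tA}h}^kf\big).
$$
The last $k$ differences measure the regularity of $f$. The first $m$ need only be estimated on bounded functions. This replaces steps 3 and 4.

Moreover, $m$ is free. It is therefore enough that each of the $m$ differences gain *some* positive power of $\rho(h)/t^{1/\alpha}$. Such a weak gain follows from Chebyshev's inequality for a compound Poisson sum (Lemma 3). This replaces steps 1 and 2.

No case distinction on $\alpha$ is needed, and integer exponents need no separate argument. The range $\beta\ge0$ comes at no extra cost. Beyond basic analysis and probability, the only outside result used is the Lévy–Khintchine theorem. The textbook description of $C^s(H)$ by differences is proved in the appendix.

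Several ingredients have precedents. The rescaling of $A$ comes from Lanconelli and Polidoro [LP]. Compound Poisson factors of Ornstein–Uhlenbeck processes are used by Priola and Zabczyk [PZ] and by Wang [W]. The matrix $\Gamma$ below is an elementary form of the covariance matrix in Bismut's calculus for jumps [Bi]. For derivatives, commuting with $P_t$ and iterating a first-order bound are standard; see [LR]. Differences of large order are used in a related spirit by Debussche and Romito [DR].

## 2. Preliminaries

In Sections 2–4, the constants $c,C>0$ depend only on $A,B,\alpha,r_0,\mu$ and on the exponents and orders of differences involved.

### 2.1 The semigroup

Fourier transforms use the kernel $e^{i\xi\cdot y}$. Put
$$
\Phi(p)=-ib\cdot p+\tfrac12p\cdot Qp+\int\big(1-e^{ip\cdot z}+ip\cdot z\,\mathbf 1_{|z|<1}\big)\nu(dz),
\qquad\Phi_t(\xi)=\Phi(B^*e^{tA^*}\xi).
$$
The Lévy–Khintchine theorem [S, Theorem 8.1] says that $e^{-\Psi}$ is the Fourier transform of a probability measure whenever $\Psi$ has the same form as $\Phi$, in any dimension. For $0\le s\le t$, the function $\int_s^t\Phi_\tau\,d\tau$ has this form. Its Lévy measure is the image of $\mathbf 1_{[s,t]}d\tau\otimes\nu$ under $(\tau,z)\mapsto e^{\tau A}Bz$.

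Call the corresponding probability measure $\pi_{s,t}$, and define
$$
P_tf(x)=\int f(e^{tA}x+y)\,\pi_{0,t}(dy)
$$
for bounded Borel $f$. This is the transition semigroup of the Ornstein–Uhlenbeck process associated with $L$.

The Fourier transforms show that $\pi_{s,t}$ is weakly continuous in $(s,t)$, that it is the image of $\pi_{0,t-s}$ under $e^{sA}$, and that $\pi_{0,t}=\pi_{0,s}*\pi_{s,t}$. Together with the definition of $P_t$, this gives
$$
P_{s+t}=P_sP_t,\qquad\|P_tf\|\le\|f\|,\qquad\Delta_hP_t=P_t\Delta_{e^{tA}h}.\tag{4}
$$
By (4) and dominated convergence, (2) defines an element of $C_b$, and (3) an element of $L^\infty(0,T;C_b)$.

### 2.2 Scaling

For $0<r\le1$ put
$$
D_r=\sum_jr^{a_j}E_j,\qquad A_r=r^\alpha D_r^{-1}AD_r.
$$
Then
$$
\rho(D_rh)=r\rho(h),\qquad D_rB=rB,\qquad e^{sr^\alpha A}D_r=D_re^{sA_r}.\tag{5}
$$
Write $|\mu|$ for the total mass of $\mu$. Let $S$ be uniform on $[0,1]$, and let $\Theta$ be independent of $S$ with law $\mu/|\mu|$.

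**Lemma 1.** *The matrices $A_r$, $0<r\le1$, are bounded. Uniformly in $r$, the random vector $V=e^{SA_r}B\Theta$ satisfies*
$$
|V|\le C,\qquad\mathbb E[VV^*]\ge2cI.
$$

*Proof.* Since $AX_j\subset X_{j+1}$, we have $E_iAE_j=0$ for $i>j+1$. Thus
$$
A_r=\sum_{i\le j+1}r^{\alpha(j+1-i)}E_iAE_j
$$
extends continuously to $r=0$. This gives both upper bounds.

For $r>0$ and $1\le j\le n$ we have $A_r^{j-1}B=r^{a_j}D_r^{-1}A^{j-1}B$, so $(A_r,B)$ satisfies [K]. Let $r\to0$ and use $\operatorname{Im}(A^{j-1}B)\subset X_j$. We get $A_0^{j-1}B=E_jA^{j-1}B$, whose range is $H_j$. So $(A_0,B)$ also satisfies [K].

The function $\mathbb E(V\cdot\xi)^2$ is continuous in $(r,\xi)\in[0,1]\times\mathbb S^{N-1}$. Suppose it vanishes at some point. Non-degeneracy of $\mu$ gives $B^*e^{sA_r^*}\xi=0$ for almost every, hence every, $s\in[0,1]$. Differentiating repeatedly at $s=0$ contradicts [K] for $(A_r,B)$. By compactness, the function has a positive minimum. ∎

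Note that $|h|\le\rho(h)$ when $\rho(h)\le1$. Hence (5) and the boundedness of $A_r$ give, for $\rho(h)\le r\le1$ and $0\le t\le r^\alpha$,
$$
|D_r^{-1}e^{tA}h|\le C|D_r^{-1}h|\le C\frac{\rho(h)}r,
\qquad\text{and therefore}\qquad\rho(e^{tA}h)\le Cr.\tag{6}
$$

### 2.3 Differences

Let $f$ be bounded and continuous on a Euclidean space $H$. For $s>0$ and any integer $M>s$,
$$
\|f\|_{C^s(H)}\asymp\|f\|+\sup_{h\ne0}\frac{\|\Delta_h^Mf\|}{|h|^s}.\tag{7}
$$
In particular, finiteness of the right side implies $f\in C^s(H)$. This is classical [T, §2.5]; a proof is in the appendix.

**Lemma 2.** *Let $\gamma\ge0$ and let $k>n\gamma$ be an integer. For $f\in C_b$,*
$$
\|f\|_\gamma\asymp\|f\|+\sup_{h\ne0}\frac{\|\Delta_h^kf\|}{\rho(h)^\gamma}.
$$
*The supremum may be restricted to $\rho(h)\le1$.*

*Proof.* The case $\gamma=0$ and the last sentence follow from $\|\Delta_h^kf\|\le2^k\|f\|$. Let $\gamma>0$. Taking $h\in H_j$ and applying (7) bounds the left side by the right side.

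Conversely, telescoping gives $\Delta_h=\sum_j\tau_j\Delta_{E_jh}$, where the $\tau_j$ are translations. All these operators commute. Each term in the expansion of $\Delta_h^k$ contains a factor $\Delta_{E_jh}^M$, for some $j$, with $M\ge k/n>\gamma\ge\gamma/a_j$. By (7), this term applied to $f$ has norm at most $C\|f\|_\gamma|E_jh|^{\gamma/a_j}\le C\|f\|_\gamma\rho(h)^\gamma$. ∎

## 3. The crude smoothing bound

For $t>0$ and $h\ne0$ put
$$
\delta=\delta(t,h)=\min\Big\{1,\frac{\rho(h)}{(t\wedge1)^{1/\alpha}}\Big\},\qquad\kappa=\frac\alpha{1+\alpha}.
$$

**Lemma 3.** *For every integer $m\ge1$ and every bounded Borel function $f$,*
$$
\|\Delta_h^mP_tf\|\le C\delta^{\kappa m}\|f\|.
$$

*Proof.* Since $P_t=P_1P_{t-1}$ for $t>1$, we may assume $t=r^\alpha\le1$. The bound is trivial if $\delta=1$, so assume $\delta=\rho(h)/r<1$. Put
$$
\varepsilon=\delta^{1/(1+\alpha)},\qquad h'=e^{tA}h,\qquad w=D_r^{-1}h'.
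$$
By (6), $|w|\le C\varepsilon^{1+\alpha}$.

*Step 1: split off finitely many jumps.* Let $\ell=r_0\varepsilon r\le r_0$, and let $U$ be uniform on $[0,1]$ and independent of $(S,\Theta)$. Since $s^{-1-\alpha}\ge\ell^{-1-\alpha}$ on $(0,\ell)$, hypothesis [ND] gives
$$
\nu\ge|\mu|\,\ell^{-\alpha}\operatorname{law}(\ell U\Theta).
$$
By (5), the Lévy measure of $\pi_{0,t}$ therefore dominates
$$
t|\mu|\,\ell^{-\alpha}\operatorname{law}(\ell Ue^{tSA}B\Theta)=m\Lambda\operatorname{law}(r_0\varepsilon UD_rV),
\qquad\Lambda=\frac{|\mu|}{m(r_0\varepsilon)^\alpha}.
$$
Let $(U_i,V_i)$ be independent copies of $(U,V)$, and let $Z$ be an independent Poisson variable with mean $\Lambda$. Define
$$
Y=r_0\varepsilon D_r\sum_{i=1}^ZU_iV_i,\qquad JF(x)=\mathbb EF(x+Y).
$$
Subtract $m$ times the exponent of the compound Poisson variable $Y$ from the exponent of $\pi_{0,t}$. By the domination above, what remains is again a Lévy–Khintchine exponent. So $\pi_{0,t}$ is the convolution of $\operatorname{law}(Y)^{*m}$ with a probability measure.

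It follows that $P_tf(x)=(J^mF)(e^{tA}x)$ for some $F$ with $\|F\|\le\|f\|$. As $J$ commutes with translations,
$$
\Delta_h^mP_tf(x)=\big((\Delta_{h'}J)^mF\big)(e^{tA}x).
$$
Since $\varepsilon^\alpha=\delta^\kappa$, it suffices to prove
$$
|\mathbb EF(Y+h')-\mathbb EF(Y)|\le C\varepsilon^\alpha
\qquad\text{for all Borel }F\text{ with }\|F\|\le1.\tag{8}
$$

*Step 2: the jump directions usually span the space.* Put $\Gamma=\Lambda^{-1}\sum_{i=1}^ZV_iV_i^*$. The formulas for the mean and variance of a compound Poisson sum, with Lemma 1, give
$$
\mathbb E\Gamma=\mathbb E[VV^*]\ge2cI,\qquad
\mathbb E|\Gamma-\mathbb E\Gamma|_{\mathrm{HS}}^2=\Lambda^{-1}\mathbb E|V|^4\le C\varepsilon^\alpha.
$$
Here $|\cdot|_{\mathrm{HS}}$ is the Hilbert–Schmidt norm. By Chebyshev's inequality, $\Gamma\ge cI$ outside an event of probability at most $C\varepsilon^\alpha$.

*Step 3: absorb the shift into the jump lengths.* Condition on $Z$ and the $V_i$, and suppose $\Gamma\ge cI$. Then
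$$
w=\sum_{i=1}^Zc_iV_i,\qquad\text{where}\quad c_i=\Lambda^{-1}V_i\cdot\Gamma^{-1}w,\qquad|c_i|\le\frac{C|w|}\Lambda.
$$
Thus $Y+h'$ is obtained from $Y$ by replacing each $U_i$ with $U_i+c_i/(r_0\varepsilon)$.

Under the conditioning, the $c_i$ are constants and the $U_i$ are independent and uniform. Shifting one uniform variable by $a$ changes the expectation of a function bounded by $1$ by at most $2|a|$. Shifting the $U_i$ one at a time therefore changes the conditional expectation of $F(Y)$ by at most $CZ|w|/(\Lambda\varepsilon)$.

On the exceptional event we use the bound $2$. Since $\mathbb EZ=\Lambda$, the left side of (8) is at most
$$
C\varepsilon^\alpha+C|w|/\varepsilon\le C\varepsilon^\alpha.\qquad∎
$$

## 4. The Schauder estimates

All the estimates in the theorem follow from one inequality.

**Proposition 4.** *Let $\beta,p\ge0$. For every sufficiently large integer $M$, and all $g\in\mathcal C^\beta$, $t>0$ and $0<\rho(h)\le1$,*
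$$
\|\Delta_h^MP_tg\|\le C\|g\|_\beta\,\rho(h)^\beta\,\delta(t,h)^p.\tag{9}
$$

*Proof.* Write $M=m+k$ with positive integers $k>n\beta$ and $m\ge(\beta+p)/\kappa$. Put
$$
r=\rho(h)/\delta=\max\{\rho(h),(t\wedge1)^{1/\alpha}\}\le1.
$$
Then $\|\Delta_{e^{tA}h}^kg\|\le C\|g\|_\beta r^\beta$. For $t\le1$ this follows from (6) and Lemma 2. For $t>1$ it is trivial, because $r=1$. Now (4) and Lemma 3 give
$$
\|\Delta_h^MP_tg\|=\|\Delta_h^mP_t\Delta_{e^{tA}h}^kg\|
\le C\delta^{\beta+p}\|g\|_\beta\Big(\frac{\rho(h)}\delta\Big)^\beta.\qquad∎
$$

In each application below, we take $M$ large enough for Lemma 2 to apply in the target space.

**Proof of (c).** Take $p=\gamma-\beta$ in (9). The right side is at most $C\|g\|_\beta\,\rho(h)^\gamma(t\wedge1)^{-(\gamma-\beta)/\alpha}$. Since $\|P_tg\|\le\|g\|$, Lemma 2 gives (c).

**The estimate in (a).** Take $p=2\alpha$, and write $\rho=\rho(h)\le1$. Then
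$$
\int_0^1\delta^{2\alpha}\,dt\le\int_0^\infty\min\{1,\rho^\alpha/t\}^2\,dt=2\rho^\alpha,
\qquad\delta^{2\alpha}\le\rho^\alpha\quad\text{for }t\ge1.\tag{10}
$$
By (9) and (10), the function (2) satisfies
$$
\|\Delta_h^Mu\|\le C(2+\lambda^{-1})\|g\|_\beta\,\rho^{\alpha+\beta}.
$$
Also $\|u\|\le\lambda^{-1}\|g\|$. Lemma 2 gives the estimate.

**The estimate in (b).** By (c), with both exponents equal to $\alpha+\beta$, we have $\|P_tu_0\|_{\alpha+\beta}\le C\|u_0\|_{\alpha+\beta}$. By (9) and (10),
$$
\Big\|\Delta_h^M\int_0^tP_sf(t-s)\,ds\Big\|\le C(2+T)\,\rho^{\alpha+\beta}\sup_s\|f(s)\|_\beta.
$$
The integral itself has supremum norm at most $T\sup_s\|f(s)\|$. Lemma 2 again gives the estimate. ∎

## 5. Existence and uniqueness

It remains to show that (2) and (3) are the unique weak solutions. We remove the linear drift and use a standard duality argument. The elliptic case then follows from the parabolic one.

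### 5.1 Removing the drift

Put $y=e^{tA}x$ and
$$
v(t,y)=u(t,x),\qquad F(t,y)=f(t,x),\qquad\phi(t,x)=\det(e^{tA})\,\varphi(t,y).
$$
The map $\phi\mapsto\varphi$ is a bijection of the test functions. With $\mathcal M_t=\mathcal L_{-e^{tA}B}$, the chain rule gives
$$
(\partial_t+L^*)\phi(t,x)=\det(e^{tA})\,(\partial_t\varphi+\mathcal M_t\varphi)(t,y).
$$
So (1) says that, for every test function $\varphi$,
$$
\int_0^T\langle v,\psi\rangle\,dt=\langle u_0,\varphi(0)\rangle+\int_0^T\langle F,\varphi\rangle\,dt,
\qquad\text{where }\psi=-\partial_t\varphi-\mathcal M_t\varphi.\tag{11}
$$
Taylor's formula for $|z|<1$ and the triangle inequality for $|z|\ge1$ show that
$$
\mathcal M_t:W^{2,1}(\mathbb R^N)\to L^1(\mathbb R^N)\quad\text{is bounded, uniformly for }t\le T.\tag{12}
$$

The operator $\mathcal M_t$ is the Fourier multiplier $-\Phi_t$. The relation between $\psi$ and $\varphi$ in (11) is therefore the scalar equation
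$$
\hat\psi=-\partial_t\hat\varphi+\Phi_t\hat\varphi,\qquad\hat\varphi(T)=0.\tag{13}
$$
Its solution is $\hat\varphi(s)=\int_s^T\exp\big(-\int_s^t\Phi_\tau\,d\tau\big)\hat\psi(t)\,dt$, that is,
$$
\varphi(s)=\int_s^T\pi_{s,t}*\psi(t)\,dt.\tag{14}
$$

### 5.2 Parabolic existence

In the new variables, (3) reads
$$
v(t,y)=\int u_0(y+z)\,\pi_{0,t}(dz)+\int_0^t\!\!\int F(s,y+z)\,\pi_{s,t}(dz)\,ds.
$$
Insert (14) into the right side of (11). Since $\psi$ is integrable by (12), Fubini's theorem applies and gives the left side. Thus (3) is a weak solution.

### 5.3 Parabolic uniqueness

Let $v$ be bounded and satisfy (11) with $u_0=0$ and $F=0$. For $\eta\in\mathcal W=L^1(0,T;W^{2,1})$ put $\mathcal I\eta(s)=\int_s^T\eta(t)\,dt$. Then
$$
\int_0^T\langle v,\eta-\mathcal M_t\mathcal I\eta\rangle\,dt=0\qquad\text{for all }\eta\in\mathcal W.\tag{15}
$$
Indeed, for $\eta\in C_c^\infty((0,T)\times\mathbb R^N)$ this is (11) with $\varphi=\mathcal I\eta$. Such $\eta$ are dense in $\mathcal W$, and the left side of (15) is continuous in $\eta$ by (12).

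Now take any $\psi\in C_c^\infty((0,T)\times\mathbb R^N)$ and define $\varphi$ by (14). Each spatial derivative of $\varphi(s)$ is bounded in $L^1$, uniformly in $s$. Since $\mathcal M_t$ commutes with derivatives, $\eta=\psi+\mathcal M_t\varphi$ belongs to $\mathcal W$.

By (13), $\hat\eta=-\partial_t\hat\varphi$, so $\mathcal I\eta=\varphi$. Then (15) becomes $\int_0^T\langle v,\psi\rangle\,dt=0$. As $\psi$ is arbitrary, $v=0$ almost everywhere. By continuity in space, $v(t)=0$ for almost every $t$. This completes (b).

### 5.4 The elliptic equation

Let $u,g\in C_b$. Insert into (1) the function $e^{\lambda t}u$, with initial value $u$ and source $e^{\lambda t}g$. After integration by parts in $t$, the left side becomes
$$
\int_0^Te^{\lambda t}\big(\langle u,L^*\phi-\lambda\phi\rangle+\langle g,\phi\rangle\big)\,dt.
$$
Hence $u$ solves the elliptic equation if and only if $e^{\lambda t}u$ solves this parabolic problem for every $T$. By (b), this holds if and only if
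$$
u=e^{-\lambda t}P_tu+\int_0^te^{-\lambda s}P_sg\,ds\qquad\text{for almost every }t>0.
$$
The function (2) satisfies this identity by the semigroup property. Conversely, letting $t\to\infty$ in the identity gives (2). This completes the proof of the theorem. ∎

## Appendix: proof of (7)

Let $s=l+\sigma$ and $q$ be as in §1.1. Then $l+q$ is the least integer greater than $s$, so $M\ge l+q$ and
$$
\|\Delta_h^Mf\|\le C\|\Delta_h^{l+q}f\|\le C|h|^l\|\Delta_h^q\nabla^lf\|\le C|h|^s\|f\|_{C^s(H)}.
$$

Conversely, suppose that the right side of (7) is at most $1$. Fix $\chi\in C_c^\infty(H)$ with integral $1$, and put
$$
R_if=f-\int(-\Delta_{2^{-i}y})^Mf\,\chi(y)\,dy
=\sum_{k=1}^M(-1)^{k+1}\binom Mk\int f(\cdot+k2^{-i}y)\,\chi(y)\,dy.
$$
The first formula gives $\|f-R_if\|\le C2^{-is}$. The second shows that the $R_i$ commute, and that $\|\nabla^aR_iF\|\le C_a2^{ia}\|F\|$ for bounded $F$ and integers $a\ge0$.

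Set $f_0=R_0^2f$ and, for $i\ge1$,
$$
f_i=(R_i^2-R_{i-1}^2)f=(R_i+R_{i-1})(R_i-R_{i-1})f.
$$
Then $f=\sum_if_i$ uniformly, and $\|\nabla^af_i\|\le C_a2^{i(a-s)}$. Summing over $i$ shows that $f\in C^l$ and $\|\nabla^af\|\le C$ for $a\le l$. Finally, since $0<\sigma<q$,
$$
\|\Delta_h^q\nabla^lf\|\le C\sum_{i\ge0}2^{-i\sigma}\min\{1,2^i|h|\}^q\le C|h|^\sigma.\qquad∎
$$

## References

[Bi] J.-M. Bismut, *Calcul des variations stochastique et processus de sauts*, Z. Wahrsch. Verw. Gebiete 63 (1983).

[DL] G. Da Prato, A. Lunardi, *On the Ornstein–Uhlenbeck operator in spaces of continuous functions*, J. Funct. Anal. 131 (1995).

[DR] A. Debussche, M. Romito, *Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise*, Probab. Theory Related Fields 158 (2014).

[HWZ] Z. Hao, M. Wu, X. Zhang, *Schauder's estimate for nonlocal kinetic equations and its applications*, arXiv:1903.09967.

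[Ku] F. Kühn, *Schauder estimates for equations associated with Lévy generators*, Integral Equations Operator Theory 91 (2019).

[L] A. Lunardi, *Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\mathbb R^n$*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997).

[LP] E. Lanconelli, S. Polidoro, *On a class of hypoelliptic evolution operators*, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994).

[LR] A. Lunardi, M. Röckner, *Schauder theorems for a class of (pseudo-)differential operators on finite and infinite dimensional state spaces*, arXiv:1907.06237.

[LZ] Y. Li, G. Zhao, *On the Schauder estimates for non-local equations with drift: the supercritical case*, arXiv:2608.09051.

[M] L. Marino, *Schauder estimates for degenerate Lévy Ornstein–Uhlenbeck operators*, arXiv:2010.06704.

[M0] L. Marino, *Schauder estimates for degenerate stable Kolmogorov equations*, arXiv:1910.03653.

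[M1] L. Marino, *Weak regularization by degenerate Lévy noise and its applications*, thesis, arXiv:2111.03379.

[MMP] L. Marino, S. Menozzi, E. Priola, *About the regularity of degenerate non-local Kolmogorov operators under diffusive perturbations*, arXiv:2306.04273.

[P] E. Priola, *Global Schauder estimates for a class of degenerate Kolmogorov equations*, arXiv:0705.2810.

[PZ] E. Priola, J. Zabczyk, *Densities for Ornstein–Uhlenbeck processes with jumps*, Bull. London Math. Soc. 41 (2009).

[S] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[SSW] R. L. Schilling, P. Sztonyk, J. Wang, *Coupling property and gradient estimates of Lévy processes via the symbol*, arXiv:1011.1067.

[T] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[W] F.-Y. Wang, *Coupling for Ornstein–Uhlenbeck processes with jumps*, Bernoulli 17 (2011), 1136–1158.
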